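# Hyperbolic Moment Closures of Every Order Based on Orthogonal Polynomials: Construction and Classification

Claude

*Autonomous unpublished manuscript*

## Abstract

The extended Gramian closure, also known as HyQMOM, is strictly hyperbolic, gauge-invariant and exact for Maxwellians when the highest given moment has even order $M$. We construct explicit closures with these three properties for every $M\ge2$ and for an arbitrary equilibrium distribution. They are realizable, and in the Maxwellian case they are dissipative for the BGK model. We then determine all gauge-invariant hyperbolic closures that are smooth in the recurrence coefficients up to the boundary. For even $M\ge6$, HyQMOM is the only one. For odd $M$ they form a three-parameter family described by explicit inequalities. In particular, the Morin–McDonald closure is globally hyperbolic for $M\le17$ and fails to be so for every odd $M\ge19$.

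## 1 Introduction

A moment method replaces a kinetic equation by evolution equations for the moments $u_0,\dots,u_M$, and needs a model for the last flux $u_{M+1}$. Grad's closure [1] is explicit but loses hyperbolicity away from equilibrium. The maximum-entropy closure [2] is hyperbolic where it is defined, but requires an optimization. The quadrature method of moments (QMOM) [3] is explicit but only weakly hyperbolic [4].

For even $M$, Fox and Laurent [5] introduced HyQMOM, which prescribes the next recurrence coefficient of the orthogonal polynomials of the distribution. Yilmaz, Oblapenko and Torrilhon [6] expressed it through Gram matrices. They proved that it is strictly hyperbolic, gauge-invariant and exact for Maxwellians at every even order. Zhang, Chen, Huang and Yong [7] also proved hyperbolicity and invariance, as well as dissipativity. A realizable scheme is analyzed in [8].

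Less is known for odd $M$. The odd closures of [6] do not preserve equilibrium, and the extended one was shown by Habscheid not to be hyperbolic, as reported in [10]. Morin and McDonald [9] proposed an invariant, equilibrium-preserving closure with strong numerical evidence of hyperbolicity. Bandopadhyay [10] embedded it in a larger family and checked linear dissipativity for $M\le9$. He also records that no proof of global hyperbolicity was available for any closure of odd order $M\ge5$.

This paper contains

- explicit structure-preserving closures for every $M\ge2$ and every equilibrium distribution (Theorem 4.1),
- a positive quadrature on their characteristic speeds, and dissipativity in the Maxwellian case (Theorem 4.2, Corollary 4.3),
- a classification of the *regular* gauge-invariant hyperbolic closures of every order (Theorems 5.1 and 6.1), where the regular class includes QMOM, HyQMOM and the closure of [9],
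- the exact range $M\le17$ of global hyperbolicity of the Morin–McDonald closure (Corollary 6.2).

Our Maxwellian closure of odd order is a modification of the one in [9], from which it differs by one quadratic term.

Sections 2 and 3 fix the definitions and the calculus of orthogonal polynomials. The new closures are treated in Sec. 4. The classification is given in Sec. 5 for even order and in Sec. 6 for odd order. The appendix contains a lemma on quartics.

## 2 Structure-preserving Moment Closures

The moments $u_k=\int c^kf\,dc$ of a solution of $\partial_tf+c\,\partial_xf=S(f)$ satisfy
$$\partial_tu_k+\partial_xu_{k+1}=s_k,\qquad k=0,\dots,M. \tag{1}$$
Let $G_n=(u_{i+j})_{i,j=0}^n$. The realizable set $\mathcal R_M$ consists of the vectors $u=(u_0,\dots,u_M)$ for which $G_{\lfloor M/2\rfloor}$ is positive definite.

A *closure* is a smooth function $u_{M+1}=\mathcal C(u)$ on $\mathcal R_M$. We write $\langle\cdot\rangle$ for the linear functional on polynomials with $\langle c^k\rangle=u_k$, where $u_{M+1}$ is given by the closure. The flux Jacobian $DF$ of (1) is a companion matrix with characteristic polynomial
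$$P(z)=z^{M+1}-\sum_{j=0}^M\frac{\partial\mathcal C}{\partial u_j}z^j .$$

**Definition 2.1.** A closure

- has *real speeds* if $P$ is real-rooted at every point of $\mathcal R_M$, and is *strictly hyperbolic* if in addition the roots are always simple;
- is *gauge-invariant* if the relation $u_{M+1}=\mathcal C(u)$ is preserved by all transformations $f(c)\mapsto\rho^{-1}\theta^{1/2}f(\theta^{1/2}c-v)$ with $\rho,\theta>0$ and $v\in\mathbb R$;
- *preserves the equilibrium* $f^{\rm eq}$ if it is exact for $f^{\rm eq}$ and all its gauge transforms;
- is *realizable* if $(u,\mathcal C(u))\in\mathcal R_{M+1}$ for all $u\in\mathcal R_M$.

Realizability is automatic for even $M$. By [6, Theorem 3.1], a gauge-invariant closure satisfies
$$\langle P\rangle=\langle P'\rangle=\langle cP'\rangle=0. \tag{2}$$

## 3 Orthogonal Polynomials

### 3.1 Recurrence Coefficients

The facts in this subsection are classical [11, 12]. The monic orthogonal polynomials satisfy
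$$p_{k+1}=(z-a_k)p_k-b_kp_{k-1},\qquad \sigma_k:=\langle p_k^2\rangle=u_0b_1\cdots b_k .$$
The zeros of $p_k$ are real and simple, and those of $p_{k-1}$ strictly interlace them.

The first $M+1$ entries of the list $u_0,a_0,b_1,a_1,b_2,\dots$ are global coordinates on $\mathcal R_M$. They are restricted only by $u_0>0$ and $b_k>0$. The next entry is an affine function of $u_{M+1}$ with positive slope. Every closure can therefore be written as
$$a_n=A(u)\quad(M=2n),\qquad\text{or}\qquad b_n=B(u)\quad(M=2n-1).$$
In the second case it is realizable exactly when $B>0$. A gauge transformation acts by
$$u_0\mapsto u_0/\rho,\qquad a_k\mapsto(a_k+v)/\theta^{1/2},\qquad b_k\mapsto b_k/\theta. \tag{3}$$
The standard Maxwellian has $a_k=0$ and $b_k=k$.

The zeros $x_1<\dots<x_n$ of $p_n$ are the eigenvalues of the Jacobi matrix $J_n$, which has diagonal $a_0,\dots,a_{n-1}$ and off-diagonal $\sqrt{b_1},\dots,\sqrt{b_{n-1}}$. The Gauss rule with these nodes has the weights
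$$w_i=\frac{\sigma_{n-1}}{p_{n-1}(x_i)\,p_n'(x_i)}>0 \tag{4}$$
and is exact up to degree $2n-1$. Distinct nodes and positive weights form another coordinate system on $\mathcal R_{2n-1}$.

We shall use two traces,
$$T_n=\sum_ix_i=\sum_{k=0}^{n-1}a_k,\qquad
V_n=\sum_i\Big(x_i-\frac{T_n}n\Big)^2=\sum_{k=0}^{n-1}\Big(a_k-\frac{T_n}n\Big)^2+2\sum_{k=1}^{n-1}b_k .$$

### 3.2 Characteristic Polynomials

For a function $g$ of the moments, put $\nabla g(z)=\sum_j(\partial g/\partial u_j)z^j$. This device and the first two identities below are, up to notation, those of [6].

**Lemma 3.1.** *We have*
$$\nabla\sigma_k=p_k^2,\qquad \sigma_{k-1}\nabla T_k=p_kp_{k-1},\qquad 
\sigma_{k-1}\nabla V_k=2\Big(z-\frac{T_k}k\Big)p_kp_{k-1}-2p_k^2 .$$

*Proof.* Let a dot denote a variation of the moments, and let $\Lambda$ be the linear functional with $\Lambda(c^j)=\dot u_j$. Then $\dot g=\Lambda(\nabla g)$. Since $\deg\dot p_k<k$, we get $\dot\sigma_k=\Lambda(p_k^2)$.

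Differentiating the orthogonality relations gives $\langle\dot p_kq\rangle=-\Lambda(p_kq)$ for $\deg q<k$. Write $p_k=z^k-T_kz^{k-1}+e_kz^{k-2}-\cdots$. The choice $q=p_{k-1}$ gives the second identity.

Next take $q=zp_{k-1}-p_k$. Using $\langle c^kp_{k-1}\rangle=T_k\sigma_{k-1}$, we obtain
$$\sigma_{k-1}(T_k\dot T_k-\dot e_k)=\Lambda(zp_kp_{k-1}-p_k^2).$$
The third identity follows from $V_k=T_k^2-2e_k-T_k^2/k$. ∎

Since $a_k=T_{k+1}-T_k$ and $b_k=\sigma_k/\sigma_{k-1}$, the lemma gives
$$\sigma_k\nabla a_k=(z-a_k)p_k^2-2b_kp_kp_{k-1},\qquad \sigma_k\nabla b_k=b_kp_k^2-b_k^2p_{k-1}^2. \tag{5}$$
The polynomial $P$ is the gradient of the closure relation, normalized to be monic. Hence
$$P=(z-A)p_n^2-2b_np_np_{n-1}-\sigma_n\nabla A\qquad(M=2n), \tag{6}$$
$$P=p_n^2-Bp_{n-1}^2-\sigma_{n-1}\nabla B\qquad(M=2n-1). \tag{7}$$
Formula (7) is equivalent to the identity $P=p_n^2-\nabla(\sigma_{n-1}B)$ of [10].

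Our necessary conditions for hyperbolicity come from the way double roots split.

**Lemma 3.2.** *Let the real polynomials $P_\varepsilon=qp^2+\varepsilon P_1+O(\varepsilon^2)$ have bounded degree and be real-rooted for small $\varepsilon>0$. Then $q(x)P_1(x)\le0$ at every simple real zero $x$ of $p$.*

*Proof.* A real-rooted polynomial satisfies Laguerre's inequality $P'^2-PP''\ge0$. At $x$, the left side equals $-2\varepsilon\,q(x)P_1(x)p'(x)^2+O(\varepsilon^2)$. ∎

We also use Hurwitz's theorem: a nonzero limit of real-rooted polynomials is real-rooted.

## 4 The Trace Closure

### 4.1 Definition, Hyperbolicity and Equilibrium Preservation

**Definition 4.1** (Trace Closure). Let $M\ge2$. The *trace closure* with parameter $\gamma$ is
$$b_n=\gamma V_n\qquad(M=2n-1,\ \gamma>0), \tag{8}$$
$$a_n=\frac{T_n}n+\gamma\sqrt{V_n+2b_n}\qquad(M=2n,\ \gamma\in\mathbb R). \tag{9}$$

For $\gamma=0$, (9) is HyQMOM. To write (8) in Gramian form, set $(g_0,\dots,g_{n-1})^T=G_{n-1}^{-1}(u_n,\dots,u_{2n-1})^T$. Then
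$$u_{2n}=\sum_{j=0}^{n-1}u_{n+j}g_j+\gamma\,\frac{\det G_{n-1}}{\det G_{n-2}}\Big(\frac{n-1}n\,g_{n-1}^2+2g_{n-2}\Big).$$
For example, $M=3$, $\gamma=1$ and $(u_0,u_1,u_2)=(1,0,1)$ give $u_4=3+\frac32u_3^2$.

**Theorem 4.1.** *For every $M\ge2$ and every admissible $\gamma$, the trace closure is strictly hyperbolic, gauge-invariant and realizable. For every distribution $f^{\rm eq}$ with finite moments up to order $M+1$, exactly one value of $\gamma$ preserves the equilibrium $f^{\rm eq}$. For Maxwellians this value is $\gamma=1/(n-1)$ in (8) and $\gamma=0$ in (9).*

*Proof.* We have $V_n>0$ in (8), because $n\ge2$, and $V_n+2b_n>0$ in (9). So both closures are smooth and realizable. They are gauge-invariant by (3). Inserting the coefficients of $f^{\rm eq}$ determines a unique admissible $\gamma$, and gauge invariance makes the closure exact on all transforms of $f^{\rm eq}$. The standard Maxwellian has $T_n=0$ and $V_n=n(n-1)$, which gives the stated values.

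It remains to prove hyperbolicity. Put $\zeta=z-T_n/n$.

*Odd order.* By (7) and Lemma 3.1,
$$P=(1+2\gamma)p_n^2-2\gamma\zeta\,p_np_{n-1}-b_np_{n-1}^2. \tag{10}$$
This is negative at the $n$ zeros of $p_n$. It is positive at the $n-1$ zeros of $p_{n-1}$ and near $\pm\infty$. By interlacing, $P$ has $2n$ simple real roots.

*Even order.* Put $R=\sqrt{V_n+2b_n}$. Lemma 3.1 and (5) give
$$\sigma_n\nabla R=R^{-1}b_np_{n-1}(\zeta p_n-b_np_{n-1}).$$
With $h=p_n-\gamma R^{-1}b_np_{n-1}$, formula (6) becomes
$$P=h\,(\zeta p_n-b_np_{n-1})-p_n\Big(\gamma Rp_n+\frac{n+1}n\,b_np_{n-1}\Big). \tag{11}$$
Let $\gamma>0$. The signs of $h$ at the zeros $x_i$ of $p_n$ show that $h$ has zeros $x_i'$ with $x_1<x_1'<x_2<\dots<x_n<x_n'$. At these points,
$$P(x_i)=\frac\gamma R\,b_n^2\,p_{n-1}(x_i)^2>0,\qquad P(x_i')=-R\Big(\gamma+\frac{n+1}{n\gamma}\Big)p_n(x_i')^2<0 .$$
Since $P$ is monic of odd degree, it has $2n+1$ simple real roots. The reflection $c\mapsto-c$ reduces $\gamma<0$ to $\gamma>0$.

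For $\gamma=0$ we recover the factorization of [5, 6],
$$P=p_n\widehat p,\qquad \widehat p=\zeta p_n-\big(2+\tfrac1n\big)b_np_{n-1}.$$
Here $\widehat p$ is the next orthogonal polynomial when $b_n$ is replaced by $(2+\frac1n)b_n$. Its zeros therefore strictly interlace those of $p_n$. ∎

The range $M\ge2$ is optimal. For $M=1$, (3) forces $B=0$, and then $P=p_1^2$.

### 4.2 Positivity and Dissipation

**Theorem 4.2.** *Let $\lambda_0,\dots,\lambda_M$ be the characteristic speeds of a trace closure at $u\in\mathcal R_M$. There are weights $\omega_j>0$ with*
$$u_k=\sum_j\omega_j\lambda_j^k,\qquad k=0,\dots,M+1 .$$

*Proof.* It suffices to find a positive rule on the $\lambda_j$ that is exact up to degree $2n$. Indeed $2n\ge M$, and $\langle P\rangle=0$ then gives exactness in degree $M+1$.

First exclude the case $\gamma=0$ of (9). For odd $M$ put $h=p_{n-1}$, and for even $M$ take $h$ as in (11). In both cases $P(x_i)=-b_np_{n-1}(x_i)h(x_i)$. Also, $p_nh$ is monic of degree $M$ and its zeros strictly interlace the $\lambda_j$. Hence
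$$\omega_j=\frac{\sigma_nh(\lambda_j)}{p_n(\lambda_j)P'(\lambda_j)}>0 .$$
Let $\phi=\phi_{2n}z^{2n}+\cdots$ have degree at most $2n$. The rational function $\sigma_nh\phi/(p_nP)$ equals $\sigma_n\phi_{2n}/z+O(z^{-2})$ at infinity. By (4), its residue at $x_i$ is $-w_i\phi(x_i)$. Summing all residues gives
$$\sum_j\omega_j\phi(\lambda_j)=\sum_iw_i\phi(x_i)+\sigma_n\phi_{2n}=\langle\phi\rangle .$$

For HyQMOM (compare [7, 8]), combine the Gauss rules of $\widehat p$ and $p_n$ with the coefficients $n/(2n+1)$ and $(n+1)/(2n+1)$. Both rules are exact up to degree $2n-1$. On $p_n^2$ they give $(2+\frac1n)\sigma_n$ and $0$, so the combination is exact up to degree $2n$. ∎

Consider the BGK source $S(u)=u^{\rm eq}(u)-u$, where $u^{\rm eq}(u)$ is the Maxwellian moment vector with the same $u_0,u_1,u_2$. Yong's structural stability condition [13] asks for a positive definite $A_0(u)$ such that $A_0DF$ is symmetric. At each equilibrium it also asks for invertible matrices $Z$ and $\widehat S$ with
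$$Z\,DS\,Z^{-1}=\operatorname{diag}(0,\widehat S),\qquad A_0DS+DS^TA_0\le-Z^T\operatorname{diag}(0,I)Z .$$
For even $M$ the following corollary is due to [7].

**Corollary 4.3.** *For every $M\ge2$, the Maxwellian trace closure with the BGK source satisfies the structural stability condition.*

*Proof.* The vectors $r_j=(1,\lambda_j,\dots,\lambda_j^M)^T$ are eigenvectors of $DF$. So $H=\sum_j\omega_jr_jr_j^T$ is positive definite, and $A_0=H^{-1}$ symmetrizes $DF$.

At a Maxwellian, (2) and integration by parts show that $P$ is orthogonal to $1,c,c^2$ with respect to that Maxwellian. The rule of Theorem 4.2 is therefore exact for it up to degree $M+3$. Thus the first three columns of $H$ are the moment vectors of $f^{\rm eq}$, $cf^{\rm eq}$ and $c^2f^{\rm eq}$. They span the tangent space of the equilibrium manifold.

Now $DS=\Pi-I$, where $\Pi$ projects onto this tangent space along $\{u_0=u_1=u_2=0\}$. These two subspaces are $H^{-1}$-orthogonal. Take for $Z$ the coordinate map of an $A_0$-orthonormal basis adapted to them. ∎

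## 5 Regular Closures: The Even Case

**Definition 5.1** (Regular Closure). By (3), the function $A$ or $B$ of a gauge-invariant closure depends only on the $a_k$ and $b_k$. The closure is *regular* if this function extends to a $C^2$ function near the point where all $a_k$ and $b_k$ vanish.

For $\lambda>0$, (3) gives $A(\lambda a,\lambda^2b)=\lambda A(a,b)$ and $B(\lambda a,\lambda^2b)=\lambda^2B(a,b)$. Expanding at $\lambda=0$ and using translation invariance, we find that the regular closures are exactly the following:

- $A=\sum_{k=0}^{n-1}\tau_ka_k$ with $\sum_k\tau_k=1$;
- $B$ is a linear form in the $b_k$ plus a translation-invariant quadratic form in the $a_k$.

**Theorem 5.1.** *Let $M=2n$. A regular closure has real speeds if and only if it is HyQMOM, or $n=2$ and*
$$a_2=(1-\tau)a_0+\tau a_1,\qquad 0\le\tau\le\tfrac12 .$$
*All these closures are strictly hyperbolic.*

The endpoint $\tau=\frac12$ is HyQMOM, and $\tau=0$ is the five-moment closure of [14]. No equilibrium condition is assumed in the theorem.

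*Proof.* The case $n=1$ is trivial, so let $n\ge2$ and assume real speeds. By (6),
$$P=(z-A)p_n^2+b_nP_1,\qquad P_1=-2p_np_{n-1}-\sigma_{n-1}\nabla A,$$
where $P_1$ does not depend on $b_n$. Lemma 3.2 gives $(x-A)\nabla A(x)\ge0$ at every zero $x$ of $p_n$.

The unit eigenvector $\psi$ of $J_n$ for $x$ has components proportional to $p_k(x)/\sqrt{\sigma_k}$. By Lemma 3.1 and summation by parts, the inequality reads
$$(x-A)\sum_{k=0}^{n-2}(\tau_k-\tau_{k+1})\sqrt{b_{k+1}}\;\psi_k\psi_{k+1}\ge0. \tag{12}$$

Fix $k\le n-2$ and let all off-diagonal entries except $\sqrt{b_{k+1}}$ tend to zero. For generic $a_j$ the limit matrix has simple eigenvalues, so (12) passes to the limit. The remaining $2\times2$ block has eigenvalues $x_-<x_+$, and $\psi_k\psi_{k+1}$ is negative for $x_-$ and positive for $x_+$. Hence
$$(\tau_k-\tau_{k+1})(x_+-A)\ge0,\qquad(\tau_k-\tau_{k+1})(A-x_-)\ge0 .$$
By continuity this holds for all $a_j$. Adding the two inequalities gives $\tau_k\ge\tau_{k+1}$ for every $k$.

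If all $\tau_k$ are equal, the closure is HyQMOM. Otherwise $\tau_k>\tau_{k+1}$ for some $k$, and then $x_-\le A\le x_+$. Since $x_\pm$ depend only on $a_k,a_{k+1},b_{k+1}$, this forces $\tau_j=0$ for $j\ne k,k+1$. If $k\ge1$, then $\tau_0=0$ and all $\tau_j\le0$, contradicting $\sum_j\tau_j=1$. So a strict descent can occur only at $k=0$.

*The case $n\ge3$.* Here $\tau_1=\tau_2=\dots=0$, so $A=a_0$. Letting $b_n\to\infty$ shows that $P_1$ is real-rooted. The recurrence gives
$$-P_1=2(z-a_{n-1})p_{n-1}^2+b_{n-1}\Big(\frac{\sigma_{n-2}}{u_0}(z-a_0)-2p_{n-1}p_{n-2}\Big).$$
By Lemma 3.2, $(y-a_{n-1})(y-a_0)\le0$ at every zero $y$ of $p_{n-1}$. For $a_{n-1}=a_0$ this is impossible, since $p_{n-1}$ has at least two distinct zeros.

*The case $n=2$.* Here $\tau=\tau_1<\frac12$. Letting $b_1\to0$ in $x_-\le A\le x_+$ gives $\tau\ge0$.

Conversely, let $0\le\tau<\frac12$ and normalize $u_0=b_1=1$, $a_0=0$. Then $p_2=z^2-a_1z-1$ and
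$$P=(z-\tau a_1)p_2^2-b_2\,z\,r(z),\qquad r=(2+\tau)p_2+1-2\tau .$$
The quadratic $r$ is positive at the zeros $x_1<0<x_2$ of $p_2$. It is negative at $\tau a_1$, because $p_2(\tau a_1)\le-1$. Its zeros thus satisfy $x_1<z_1<\tau a_1<z_2<x_2$. The signs of $P$ alternate along $-\infty,x_1,z_1,z_2,x_2,+\infty$, which gives five simple roots. ∎

Consequently, for even $M\ge6$ a regular hyperbolic closure can preserve $f^{\rm eq}$ only if $a_n=T_n/n$ holds for $f^{\rm eq}$. For any other equilibrium a non-regular term, such as the square root in (9), is unavoidable.

## 6 Regular Closures: The Odd Case

### 6.1 Classification

Let $M=2N+1$ with $N\ge1$, so that $n=N+1$. Consider the closures
$$b_{N+1}=\alpha b_N+\beta V_N+\delta\Big(a_N-\frac{T_N}N\Big)^2. \tag{13}$$
For $N=1$ we have $V_1=0$, and we set $\beta=\alpha$ by convention. Put
$$\kappa=1+\alpha,\qquad\mu=\frac{N+1}N\,\delta,\qquad\nu=\frac{N-1}N .$$
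When $\alpha$, $\beta$ and $\delta(1+\delta)$ are positive, define two vectors in $\mathbb R^2$:
$$X=\frac1{\sqrt\alpha}\left(-\sqrt{\nu\beta},\ \frac{\mu}{\sqrt{\delta(1+\delta)}}\right),\qquad
Y=\frac1{\sqrt{\kappa\alpha}}\left((\alpha-\beta)\sqrt{\frac\nu\beta},\ \frac{\mu-\alpha(1+\delta)}{\sqrt{\delta(1+\delta)}}\right).$$

**Theorem 6.1.** *A regular closure of order $M=2N+1\ge3$ has real speeds if and only if it is QMOM, that is $B=0$, or it has the form (13) with*
$$\alpha\ge\beta>0,\qquad\delta(1+\delta)>0,\qquad(1+|X|^2)(|Y|^2-1)\le\big(\min\{0,X\cdot Y\}\big)^2. \tag{14}$$
*Under (14) the closure is strictly hyperbolic, except when $N=1$, $|Y|=1$ and $X\cdot Y>0$. It is realizable if and only if $\delta>0$. It preserves Maxwellians if and only if $\alpha N+\beta N(N-1)=N+1$.*

*Proof.* The last two statements are immediate from (13), and QMOM has $P=p_n^2$. We abbreviate $a=a_N$, $b=b_N$, $p=p_N$ and $\widetilde p=p_{N-1}$. Let $y_1<\dots<y_N$ be the zeros of $p$, and $w_j$ the weights of the corresponding Gauss rule.

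**Step 1: real speeds force the form (13).** Write
$$B=\alpha b+\delta a^2+aL+K,$$
where $L$ and $K$ depend only on $u_0,\dots,u_{2N-1}$. Here $L$ is a linear form in $a_0,\dots,a_{N-1}$. By translation invariance its coefficients sum to $-2\delta$. Formulas (5) and (7) give
$$P=qp^2+b\Big[2\big((1+2\delta)a+L-z\big)p\widetilde p-2\alpha p^2-\sigma_{N-1}(a\nabla L+\nabla K)\Big]+\kappa b^2\widetilde p^{\,2}, \tag{15}$$
where
$$q=z^2-Lz-K+(1+\delta)(a^2-2az).$$

Suppose first that $\delta=-1$. Then $P$ is affine in $a$, with slope $-\sigma_N\nabla(2T_N+L)$. This slope is nonzero, since the coefficients of $2T_N+L$ sum to $2N+2$. Its degree is at most $\deg P-3$, so the sum of the squared roots of $P$ does not depend on $a$. Real roots would then stay bounded as $a\to\infty$, whereas some coefficient of $P$ is unbounded. Hence $\delta\ne-1$.

Lemma 3.2 with $\varepsilon=b$ now gives
$$q(y_j)\big(a\nabla L(y_j)+\nabla K(y_j)\big)\ge0\qquad\text{for all }a\in\mathbb R .$$
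Since $q(y_j)$ is quadratic in $a$ with leading coefficient $1+\delta\neq0$, we conclude that $\nabla L(y_j)=0$ and $(1+\delta)\nabla K(y_j)\ge0$.

The function $K$ is homogeneous of degree zero in $u$, so $\sum_jw_j\nabla K(y_j)=\langle\nabla K\rangle=0$. Thus $\nabla K(y_j)=0$ as well. In the coordinates $(w_j,y_j)$ we have $\partial L/\partial w_j=\nabla L(y_j)$ and $\partial K/\partial w_j=\nabla K(y_j)$. So $L$ and $K$ do not depend on the weights.

To identify them we use the sorting limit familiar from the Toda lattice [15]. List the nodes in any order as $y_0',\dots,y_{N-1}'$, and give $y_j'$ the weight $\varepsilon^j$. By Heine's formulas [11, Sec. 2.2],
$$\det G_{k-1}=\sum_{|I|=k}w_I\Delta_I^2,\qquad p_k=\frac1{\det G_{k-1}}\sum_{|I|=k}w_I\Delta_I^2\prod_{i\in I}(z-y_i'),$$
where $w_I$ is the product of the weights in $I$ and $\Delta_I$ is the Vandermonde determinant of these nodes. As $\varepsilon\to0$, the set $I=\{0,\dots,k-1\}$ dominates. Hence $a_k\to y_k'$ and $b_k=O(\varepsilon)$ for $k<N$.

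It follows that $B-\alpha b$ is a quadratic form in $(a,y_1,\dots,y_N)$ which is symmetric in the $y_j$ and translation-invariant. Every such form equals $\beta V_N+\delta(a-T_N/N)^2$ for some $\beta$.

**Step 2: the characteristic polynomial of (13).** By translation invariance we may evaluate $P$ at a state with $T_N=0$. Put $W=V_N=\sum_jy_j^2$ and
$$\ell(z)=z-(1+\delta)a,\qquad m(z)=(1+\beta)z-(1+\delta+\mu)a,\qquad E=\delta(1+\delta)a^2+\beta W .$$
Lemma 3.1 turns (15) into
$$P=\big(\ell(z)^2-E-2(\alpha-\beta)b\big)p^2-2b\,m(z)\,p\widetilde p+\kappa b^2\widetilde p^{\,2}. \tag{16}$$
Equivalently $P=p^2\,\Phi(z,s(z))$, where
$$\Phi(z,s)=\kappa s^2-2m(z)s+\ell(z)^2-E-2(\alpha-\beta)b,\qquad s(z)=\frac{b\widetilde p}{p}=b\sum_j\frac{r_j}{z-y_j}.$$
By (4), $r_j=\sigma_{N-1}/(w_jp'(y_j)^2)$. So the $r_j$ are arbitrary positive numbers with sum one.

For $y\in\mathbb R$, write $\ell=\ell(y)$ and $m=m(y)$, and define
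$$Q_b(t)=t^2\Phi(y+t,b/t)=t^4+2\ell t^3+(\ell^2-E-2\kappa b)t^2-2mbt+\kappa b^2. \tag{17}$$

**Step 3: necessity of (14).** For $N=1$ we have $P=Q_b$ with $y=W=0$. For $N\ge2$, let one node tend to $y$ with its $r_j\to1$, and let all other nodes tend to $-y/(N-1)$. Then
$$W\to y^2/\nu,\qquad P\to\Big(z+\frac y{N-1}\Big)^{2N-2}Q_b(z-y).$$
Thus $Q_b$ is real-rooted for all $y$, $a$ and $b>0$, with
$$E=E_y:=\delta(1+\delta)a^2+\beta y^2/\nu .$$
For $N=1$, here and below, only $y=0$ occurs and the last term is omitted.

Letting $b\to0$ gives $E_y\ge0$. So $\delta(1+\delta)\ge0$, and $\beta\ge0$ if $N\ge2$. Taking $y=a=0$ gives the quartic $t^4-2\kappa bt^2+\kappa b^2$, whence $\kappa=0$ or $\kappa\ge1$.

*If $\kappa=0$,* the cubic $Q_b/t$ is real-rooted for large $b$ only when $m=0$. This requires $\delta=-N/(2N+1)$, contradicting $\delta(1+\delta)\ge0$.

*If $\kappa=1$,* put $\varepsilon=b^{-1/2}$. Then
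$$b^{-2}Q_b(\sqrt b\,t)=(t^2-1)^2+2\varepsilon t(\ell t^2-m)+O(\varepsilon^2).$$
Lemma 3.2 at $t=\pm1$ gives $\ell=m$ for all $y$ and $a$. Hence $\beta=\delta=0$, and the closure is QMOM.

*If $\kappa>1$,* Lemma A.1 applies, with
$$\xi=\frac{\ell-m}{\sqrt\alpha},\qquad\eta=\frac{\kappa\ell-m}{\sqrt{\kappa\alpha}},\qquad\eta^2-\xi^2=\ell^2-\frac{m^2}\kappa .$$
Since $E_y\ge0$, the condition of that lemma is equivalent to
$$\eta^2-\xi^2\le E_y\ \text{ always},\qquad\qquad\eta^2\le E_y\ \text{ whenever }\xi\eta\ge0. \tag{18}$$
If $\delta=0$, the first inequality fails at $y=0$, $a=1$. If $N\ge2$ and $\beta=0$, it fails at $y=1$, $a=0$. As $\delta\ne-1$, we obtain $\delta(1+\delta)>0$ and $\beta>0$.

For $N\ge2$, apply Lemma 3.2 to $P/b^2$ in (16), with $\varepsilon=1/b$, at a zero of $\widetilde p$. This gives $\alpha\ge\beta$.

It remains to show that (18) is equivalent to the last inequality of (14). Put $v=(\sqrt{\beta/\nu}\,y,\sqrt{\delta(1+\delta)}\,a)$, with first entry zero if $N=1$. Then $E_y=|v|^2$, $\xi=X\cdot v$ and $\eta=Y\cdot v$.

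If $X\cdot Y\ge0$, the choice $v=Y$ shows that (18) requires $|Y|\le1$. This condition is also sufficient.

If $X\cdot Y<0$, the first part of (18) says $YY^T\le I+XX^T$, that is,
$$|Y|^2-\frac{(X\cdot Y)^2}{1+|X|^2}\le1 .$$
This implies the second part. Indeed, $\vartheta=-X\cdot Y/(1+|X|^2)>0$ then satisfies $|Y+\vartheta X|\le1$. For $\xi\eta\ge0$ we get $|\eta|\le|\eta+\vartheta\xi|\le|v|$.

**Step 4: sufficiency.** Assume (14), and hence (18). For $N=1$ we have $P=Q_b$, and Lemma A.1 gives the claim, including the stated exception.

Let $N\ge2$ and fix a state with $T_N=0$. The Cauchy–Schwarz inequality gives $y_j^2\le\nu W$. Therefore $E\ge E_y$ for $y\in[y_1,y_N]$, with strict inequality in the open interval.

By (16), $P(y_j)>0$ for all $j$, and $P>0$ near $\pm\infty$. It suffices to find a negative value of $P$ in each of the $N+1$ intervals cut out by the $y_j$.

On $(y_j,y_{j+1})$ the function $s(z)$ decreases from $+\infty$ to $-\infty$. So $s(z)=m(z)/\kappa$ at some point $z$. There, by (18) with $y=z$,
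$$\Phi(z,s(z))=\ell(z)^2-\frac{m(z)^2}\kappa-E-2(\alpha-\beta)b\le E_z-E<0 .$$

Now consider $(y_N,\infty)$. Lemma A.1, with the actual value of $E$, shows that $Q_b$ has two positive roots for every $y\in[y_1,y_N]$. They are distinct for $y\in(y_1,y_N)$, because $\xi\eta>0$ implies $\eta^2\le E_y<E$ there. Their midpoint $t(y)$ is continuous and positive on $[y_1,y_N]$, and
$$\Phi\big(y+t(y),\,b/t(y)\big)<0\qquad(y_1<y<y_N).$$

For $z>y_N$ the number $y(z)=z-b/s(z)$ lies in $(y_1,y_N)$. The continuous function $b/s(z)-t(y(z))$ is negative near $y_N$ and positive for large $z$. At one of its zeros we have $z=y+t(y)$ and $s(z)=b/t(y)$, with $y=y(z)$. Hence $P(z)<0$.

The interval $(-\infty,y_1)$ is treated in the same way with the negative roots of $Q_b$. Thus $P$ has $2N+2$ simple real roots. ∎

### 6.2 The Morin–McDonald Closure

The closure of [9], in the form recorded in [10], is
$$b_{N+1}=\frac2N\sum_{k=1}^Nb_k+\frac1N\sum_{k=0}^{N-1}(a_N-a_k)^2 .$$
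This is (13) with $(\alpha,\beta,\delta)=(2/N,1/N,1)$, where $\beta$ is immaterial for $N=1$. The Maxwellian trace closure has the same $\alpha$ and $\beta$, but $\delta=1/(N+1)$. The two closures therefore have the same Jacobian at equilibrium.

**Corollary 6.2.** *The Morin–McDonald closure is strictly hyperbolic on all of $\mathcal R_M$ for $M=3,5,\dots,17$. For every odd $M\ge19$ it has non-real characteristic speeds on a nonempty open subset of $\mathcal R_M$.*

*Proof.* The first two conditions of (14) hold, and direct substitution gives
$$|Y|^2-1=\frac{N^2-8N-1}{4(N+2)},\qquad\operatorname{sgn}(X\cdot Y)=\operatorname{sgn}(N^2-4N-1).$$
For $N\le8$ we have $|Y|<1$, so (14) holds and the exceptional case does not occur. For $N\ge9$ we have $|Y|>1$ and $X\cdot Y>0$, so (14) fails. Having a non-real root is an open condition. ∎

**Example.** For $M=19$ take $a_0=\dots=a_7=-1$, $a_8=8$, $a_9=3$ and $b_9=117$, and let $b_1,\dots,b_8\to0$. Then $P\to(z+1)^{16}Q(z-8)$, where
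$$Q(t)=t^4+4t^3-308t^2+104t+16731=(t-11)^2(t^2+26t+143)+104t-572 .$$
The second form shows that $Q>0$ for $t\ge0$. By Descartes' rule, $Q$ has at most two negative roots. So two roots are non-real.

### 6.3 Summary

The odd extended Gramian closure of [6] also belongs to the family (13). Expanding $\langle cp_{n-1}p_n\rangle=\sigma_n$ gives
$$\frac{\langle c^{n+1}p_{n-1}\rangle}{\sigma_{n-1}}=b_n+\frac{n+1}{2n}T_n^2+\frac12V_n .$$
Its gauge-invariant version is therefore $b_n=-V_n/2$, which has $\alpha=-1$. Theorem 6.1 thus recovers Habscheid's negative result, at every odd order.

The table compares the closures. All of them are gauge-invariant.

| Closure | Order | Strictly hyperbolic on $\mathcal R_M$ | Equilibrium preserved |
|---|---|---|---|
| HyQMOM [5, 6] | even | yes | Maxwellian |
| Trace closure (9) | even | yes | any prescribed one |
| QMOM [3] | odd | no (double roots) | none |
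| Extended Gramian [6] | odd | no (non-real roots) | none |
| Morin–McDonald [9] | odd | exactly for $M\le17$ | Maxwellian |
| Trace closure (8) | odd | yes | any prescribed one |

## 7 Conclusion

Strict hyperbolicity, gauge invariance, realizability and preservation of a prescribed equilibrium can be achieved together by explicit formulas at every order $M\ge2$. Among regular closures, hyperbolicity singles out HyQMOM at even orders $M\ge6$. At odd orders it leaves exactly QMOM and the region (14).

The classification depends on regularity, as (9) with $\gamma\ne0$ shows. Dissipativity is proved only for Maxwellian equilibria. We have not studied approximation quality, nonlinear entropies or several velocity dimensions.

## Appendix A. A Family of Quartics

**Lemma A.1.** *Let $\alpha>0$, $\kappa=1+\alpha$ and $\ell,m,E\in\mathbb R$. Put*
$$\xi=\frac{\ell-m}{\sqrt\alpha},\qquad\eta=\frac{\kappa\ell-m}{\sqrt{\kappa\alpha}},\qquad C=\eta^2-E .$$
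*The quartic $Q_b$ of (17) is real-rooted for all $b>0$ if and only if*
$$C\le0,\qquad\text{or}\qquad\xi\eta<0\ \text{ and }\ C\le\min\{\xi^2,\eta^2\}.$$
*In that case it has two positive and two negative roots. They are simple for all $b>0$ unless $C=0$ and $\xi\eta>0$, in which case a double root occurs for some $b$.*

*Proof.* We have $Q_b(t)=t^2\Psi(t,b/t)$, where
$$\Psi(t,s)=(t+\ell)^2-2\kappa ts+\kappa s^2-2ms-E .$$
Completing squares in two ways gives
$$\Psi=(t+\ell-\kappa s)^2-(\sqrt{\kappa\alpha}\,s-\eta)^2+C=\kappa\Big(s-t-\frac m\kappa\Big)^2-(\sqrt\alpha\,t-\xi)^2+C. \tag{19}$$

The quartic is positive at $0$ and near $\pm\infty$. As $b\to\infty$, $b^{-2}Q_b(\sqrt b\,t)$ tends to $t^4-2\kappa t^2+\kappa$, which has two positive and two negative simple roots. Hence, if $Q_b$ is real-rooted for all $b$, it always has two roots of each sign.

It follows that $Q_b$ is real-rooted for all $b$ exactly when $\{\Psi\le0\}$ meets both branches of every hyperbola $ts=b>0$. If $\{\Psi<0\}$ meets both branches, the roots are simple.

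The critical point of $\Psi$ is $O=(t_*,s_*)=(\xi/\sqrt\alpha,\ \eta/\sqrt{\kappa\alpha})$, and
$$\Psi(t_*+t,s_*+s)=C+t^2-2\kappa ts+\kappa s^2. \tag{20}$$

*The case $C\le0$.* On the line $O+\lambda(1,1)$ we have $\Psi=C-\alpha\lambda^2$. This line meets both branches. It does so at points with $\Psi<0$, unless $C=0$ and $b=t_*s_*$. The latter requires $\xi\eta>0$, and then $t_*$ is a double root.

*The case $C>0$.* By (20), the set $\{\Psi\le0\}$ splits into two parts $K_\pm\subset O\pm(0,\infty)^2$. By (19), on $K_\pm$ we have
$$\pm(\sqrt\alpha\,t-\xi)\ge\sqrt C,\qquad\pm(\sqrt{\kappa\alpha}\,s-\eta)\ge\sqrt C,$$
and each bound is attained. By (20), $\Psi$ decreases strictly along any ray that starts in $K_\pm$ and has direction $\pm(1,1)$.

If $\min\{\xi,\eta\}\le-\sqrt C$, then $K_+$ contains a point outside the open positive quadrant. The ray from this point meets every positive branch at a point with $\Psi<0$.

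If $\min\{\xi,\eta\}>-\sqrt C$, some positive branch misses both $K_+$ and $K_-$. When $t_*,s_*>0$, take $b=t_*s_*$. Otherwise $K_-$ avoids the open positive quadrant, while $t$ and $s$ have positive lower bounds on $K_+$, so any small $b$ will do.

By symmetry, all negative branches are met exactly when $\max\{\xi,\eta\}\ge\sqrt C$, and then at points with $\Psi<0$. The two conditions together say that $\xi\eta<0$ and $C\le\min\{\xi^2,\eta^2\}$. ∎

## References

[1] H. Grad, On the kinetic theory of rarefied gases, *Comm. Pure Appl. Math.* 2 (1949), 331–407.

[2] C. D. Levermore, Moment closure hierarchies for kinetic theories, *J. Stat. Phys.* 83 (1996), 1021–1065.

[3] R. McGraw, Description of aerosol dynamics by the quadrature method of moments, *Aerosol Sci. Technol.* 27 (1997), 255–265.

[4] Q. Huang, S. Li and W.-A. Yong, Stability analysis of quadrature-based moment methods for kinetic equations, *SIAM J. Appl. Math.* 80 (2020), 206–231.

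[5] R. O. Fox and F. Laurent, Hyperbolic quadrature method of moments for the one-dimensional kinetic equation, *SIAM J. Appl. Math.* 82 (2022), 750–771.

[6] E. Yilmaz, G. Oblapenko and M. Torrilhon, On nonlinear closures for moment equations based on orthogonal polynomials, arXiv:2407.05894.

[7] R. Zhang, Y. Chen, Q. Huang and W.-A. Yong, Dissipativeness of the hyperbolic quadrature method of moments for kinetic equations, *J. Stat. Phys.* 193 (2026), article 146; arXiv:2406.13931.

[8] F. Laurent and R. O. Fox, Evaluation of the 1-D hyperbolic quadrature method of moments for non-equilibrium flows, *ESAIM Proc. Surveys* 76 (2024), 52–67.

[9] W. Morin and J. G. McDonald (2025), Eq. (48), as quoted in [10]. See also W. Morin, *Robustly Hyperbolic 1D Closures for Classical and Quantum Hydrodynamics*, Ph.D. thesis, University of Ottawa, 2025.

[10] S. Bandopadhyay, A one-parameter family of realizability-interior closures for odd-order kinetic moment systems, arXiv:2606.26032.

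[11] G. Szegő, *Orthogonal Polynomials*, 4th ed., American Mathematical Society, 1975.

[12] W. Gautschi, *Orthogonal Polynomials: Computation and Approximation*, Oxford University Press, 2004.

[13] W.-A. Yong, Singular perturbations of first-order hyperbolic systems with stiff source terms, *J. Differential Equations* 155 (1999), 89–132.

[14] R. O. Fox, F. Laurent and A. Vié, Conditional hyperbolic quadrature method of moments for kinetic equations, *J. Comput. Phys.* 365 (2018), 269–293.

[15] J. Moser, Finitely many mass points on the line under the influence of an exponential potential – an integrable system, *Lecture Notes in Physics* 38, Springer, 1975, 467–497.
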